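# How many independent samples does weighted least squares need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weighted least squares in a space of dimension $m$ is stable when about $m\ln m$ points are drawn independently from the measure of Cohen and Migliorati. For some spaces the logarithm is unavoidable. We determine, for each individual space and each sampling measure, when independent sampling is stable with polynomially small failure probability $\varepsilon$. For the measure above, the required number of points is of order $m+T\ln(1/\varepsilon)$. Here $1/T$ is the least measure of a set carrying most of the norm of some function of the space. Earlier general bounds contain one of the products $m\ln m$ or $mT$. We also identify an optimal sampling measure and give a two-sided estimate for the deviation of the Gramian matrix. For large downward closed polynomial spaces with bounded partial degrees, in any dimension, every oversampling factor larger than one suffices. The main tool is a new bound on the matrix Laplace transform of a sum of rank-one matrices by scalar Laplace transforms.

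**AMS classification numbers:** 41A10, 41A63, 41A65, 60B20, 65D15.

**Keywords:** weighted least squares, random sampling, Christoffel function, sample covariance matrices, polynomial approximation.

## 1 Introduction

Let $\rho$ be a probability measure on a set $X$, and let $\|\cdot\|$ be the norm of $L^2(X,d\rho)$. We wish to approximate a function $u$ from its values at $n$ points, using an $m$-dimensional space $V_m$ of real functions. The benchmark is $e_m(u):=\min_{v\in V_m}\|u-v\|$. We fix an orthonormal basis $L_1,\dots,L_m$ of $V_m$ and assume that $k_m:=\sum_jL_j^2$ is positive on $X$.

A *sampling measure* is a probability measure $\mu$ such that $w\,d\mu=d\rho$ for a positive function $w$. Given independent points $x^1,\dots,x^n$ with law $\mu$, and observations $y^i$ of $u(x^i)$, the weighted least-squares estimator $u_W$ minimizes $\sum_iw(x^i)|v(x^i)-y^i|^2$ over $v\in V_m$. The associated seminorm and Gramian matrix are
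$$\|v\|_n^2:=\frac1n\sum_{i=1}^nw(x^i)v(x^i)^2,\qquad \mathbf G_{j,k}:=\frac1n\sum_{i=1}^nw(x^i)L_j(x^i)L_k(x^i).$$
The method is stable when
$$\lambda_{\min}(\mathbf G)=\min\{\|v\|_n^2:\ v\in V_m,\ \|v\|=1\}\tag{1}$$
is bounded away from zero. We recall in §5 how this yields error bounds.

Throughout, $C$ and $c$ are positive absolute constants which may change between occurrences. We write $\|\cdot\|_2$ for the spectral norm, $\preceq$ for the order on symmetric matrices, and $|\cdot|$, $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product.

The usual analysis rests on the quantity $K:=\|wk_m\|_{L^\infty}\ge m$. The following result of Cohen and Migliorati [8] builds on [7, 12] and on the matrix Chernoff bound [24]. An estimate of this type was first proved by Rudelson [20].

**Theorem 1.** *If $n\ge CK\ln(2m/\varepsilon)$, then $\|\mathbf G-\mathbf I\|_2\le\frac12$ with probability at least $1-\varepsilon$. The smallest possible value $K=m$ is attained by*
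$$d\mu_m:=\frac{k_m}{m}\,d\rho.\tag{2}$$

For piecewise constant functions on $m$ cells, every cell has to be hit, and so the logarithm is needed. The order $m\ln m$ is thus optimal in the worst case over all spaces; see [9] for the same conclusion in $L^p$, $1\le p\le2$. One can reach $n=O(m)$ with dependent or deterministic points, see [6, 10, 11] and the survey [15]. Independent points remain the simplest to generate, and they are the standard model when the data cannot be chosen. This leaves the following question.

*Given $V_m$, $\rho$ and $\mu$, how many independent points are needed for stability, and which $\mu$ makes this number smallest?*

The logarithm is known to disappear when all functions of $V_m$ are well spread. This was proved for log-concave distributions in [1], and under moment assumptions in [22, 23]. For instance, let
$$B:=\sup\Big\{\int_Xw\,v^4\,d\rho:\ v\in V_m,\ \|v\|=1\Big\}\le K.\tag{3}$$
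Oliveira [19] showed that $n\ge CB(m+\ln(1/\varepsilon))$ points suffice for stability, and the small-ball method [14] gives bounds of the same multiplicative form. For approximation spaces, however, $B$ typically grows like a power of $m$. These bounds are then much weaker than Theorem 1.

## 2 Main results

A part of $X$ can be lost to the method for two reasons. Points where $wk_m$ is much larger than $n$ are too rare for the number of directions they have to control. In addition, a set of small measure may receive no point at all. For $M>0$ and $T\ge2$, we therefore put $X_M:=\{wk_m\le M\}$ and define
$$\Delta(M,T):=\inf\Big\{\int_{X_M\setminus A}v^2\,d\rho:\ v\in V_m,\ \|v\|=1,\ \mu(A)\le\frac1T\Big\}.\tag{4}$$
This deterministic quantity involves one function and one set at a time. Our main result says that there is no other obstruction. It allows $K=\infty$.

**Theorem 2.** *For all $V_m$, $\rho$, $\mu$, $n$, $M$, $T$ and $0<\varepsilon<1$, the following hold.*

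*(i) With probability at least $1-\varepsilon$,*
$$\lambda_{\min}(\mathbf G)\ge\Delta(M,T)-C\sqrt{\frac{M+T\ln(2m/\varepsilon)}{n}}.\tag{5}$$

*(ii) If $0\le\lambda\le1$ and $\lambda_{\min}(\mathbf G)\ge\lambda$ with probability at least $1-\varepsilon$, then*
$$\lambda\le\Delta(M,T)+C\Big(\frac nM\Big)^{1/4}+\varepsilon e^{2n/T}+\frac2T.\tag{6}$$

To compare the two bounds, let $m\le n$ and take $\varepsilon=n^{-r}$ with $r>0$, as in [8]. Let $\lambda_*$ be the largest $\lambda$ satisfying the hypothesis of (ii). For every $\eta>0$ there are $C_0$ and $n_0$, depending only on $r$ and $\eta$, such that for $n\ge n_0$,
$$\Delta\Big(\frac n{C_0},\frac{n}{C_0\ln n}\Big)-\eta\ \le\ \lambda_*\ \le\ \Delta\Big(C_0n,\frac{C_0n}{\ln n}\Big)+\eta.\tag{7}$$

We next express this in terms of sample sizes. For $0<\delta\le\frac14$, call a set $A$ *essential* if $\int_{X\setminus A}v^2d\rho<\delta$ for some $v\in V_m$ with $\|v\|=1$. Put
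$$T_\delta(\mu):=\sup_{A\ \mathrm{essential}}\frac1{\mu(A)},\qquad T_\delta^*:=\inf_\mu T_\delta(\mu).$$
The Cauchy–Schwarz inequality gives $(1-\delta)^2\le B\mu(A)$ for essential sets. Hence $T_\delta(\mu)\le2B\le2K$.

**Corollary 1.** *Let $m\ge2$ and $e^{-m}\le\varepsilon\le\frac1{2m}$.*

*(i) If $n\ge C\delta^{-2}\big(K+T_\delta(\mu)\ln\frac1\varepsilon\big)$, then $\lambda_{\min}(\mathbf G)\ge\delta/2$ with probability at least $1-\varepsilon$.*

*(ii) If $\lambda_{\min}(\mathbf G)\ge4\delta$ with probability at least $1-\varepsilon$, then $n\ge c\big(m+T_\delta(\mu)\ln\frac1\varepsilon\big)$.*

*(iii) If $T_\delta(\mu')\le2T_\delta^*$, then $\mu=\frac12(\mu_m+\mu')$ satisfies $K\le2m$ and $T_\delta(\mu)\le4T_\delta^*$.*

Up to constant factors in $n$ and in the stability threshold, the least sample size over all sampling measures is therefore
$$m+T_\delta^*\ln(1/\varepsilon).$$
It is attained by the mixture in (iii). The measure $\mu_m$ alone can lose a factor $\ln m$, see §6.3.

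There is a similar answer for the deviation of $\mathbf G$ on both sides. Define the scalar quantity
$$\omega_p:=\sup_{v\in V_m,\ \|v\|=1}\big(\mathbb E\,\big|\|v\|_n^2-1\big|^p\big)^{1/p}.$$

**Theorem 3.** *If $n\ge CK$ and $\max\{2,\ln m\}\le p\le m$, then*
$$\big(\mathbb E\|\mathbf G-\mathbf I\|_2^p\big)^{1/p}\le C\Big(\sqrt{K/n}+\omega_p\Big).\tag{8}$$
*For $\mu=\mu_m$ the reverse inequality holds as well, with $c$ in place of $C$, for every $V_m$ and $\rho$.*

The next criterion is easy to check. Its second part covers sample sizes close to the dimension.

**Theorem 4.** *Let $0<\varepsilon<1$. Each of the following holds with probability at least $1-\varepsilon$.*

*(i)* $\ \lambda_{\min}(\mathbf G)\ge1-C\sqrt{\big(K+B\ln(2m/\varepsilon)\big)/n}$.

*(ii)* $\ \lambda_{\min}(\mathbf G)\ge c\eta^2$*, provided that $0<\eta<1$, $K\le(1-\eta)n$ and $B\ln(2m/\varepsilon)\le c\eta^{14}n$.*

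We apply it to the multivariate spaces that motivated [8]. A finite set $\Lambda\subset\mathbb N_0^d$ is *downward closed* if, together with any multi-index, it contains all coordinatewise smaller ones.

**Theorem 5.** *Let $\rho_1$ be a probability measure on $\mathbb R$ without atoms and with finite moments of all orders, and let $\ell\ge1$. There is $\alpha=\alpha(\rho_1,\ell)>0$ with the following property. For any $d$, let $\rho=\rho_1^{\otimes d}$, let $V_m$ be spanned by the monomials with exponents in a downward closed set $\Lambda\subset\{0,\dots,\ell\}^d$, and let $\mu=\mu_m$. Then $B\le2m^{1-\alpha}$.*

*Moreover, for $r>0$ and $0<\eta<1$ there are $m_0$ and $C_0$, depending only on $\rho_1,\ell,r,\eta$, such that for $m\ge m_0$ each of the following holds with probability at least $1-m^{-r}$.*

*(i)* $\ \lambda_{\min}(\mathbf G)\ge c\eta^2$*, provided that $m\le(1-\eta)n$.*

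*(ii)* $\ \|\mathbf G-\mathbf I\|_2\le C\sqrt{m/n}$*, provided that $n\ge C_0m$.*

For these spaces, which include the Legendre, Chebyshev and Hermite cases, the unmodified algorithm of [8] works with any oversampling factor larger than one.

All our stability estimates come from one inequality. Let $\nu$ be a finite measure on $\{a\in\mathbb R^m:0<|a|^2\le R\}$, and let $S$ be a Poisson point process with intensity $\nu$. Put
$$\mathbf P:=\sum_{a\in S}aa^T,\qquad \Sigma:=\mathbb E\,\mathbf P=\int aa^Td\nu.$$
With $\chi(x):=e^x-1-x$, the largest scalar cumulant generating function is
$$\Psi(\beta):=\sup_{|y|=1}\ln\mathbb E\,e^{\beta\langle y,(\mathbf P-\Sigma)y\rangle}=\sup_{|y|=1}\int\chi\big(\beta\langle a,y\rangle^2\big)\,d\nu(a).$$

**Theorem 6.** *There is an absolute constant $R_0>0$ such that the following holds if $R\le R_0$ and $\Sigma\preceq\mathbf I$. For every symmetric matrix $\mathbf A$ and every $\beta>0$,*
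$$\frac1\beta\ln\Big(\frac1m\mathbb E\operatorname{tr}e^{\beta(\mathbf A\pm\mathbf P)}\Big)\le C\sqrt R+\sup_{y,\mathbf Y}\big\{\langle y,(\mathbf A\pm\Sigma)y\rangle+\Gamma_\pm\big\}.\tag{9}$$
*The supremum is over unit vectors $y$ and matrices $\mathbf Y\succeq0$ of trace one. With $f(a)=\langle a,y\rangle^2$ and $g(a)=\langle a,\mathbf Ya\rangle$,*
$$\Gamma_+:=\int Cg\,(e^{C\beta g}-1)\,d\nu,\qquad\Gamma_-:=\int f\min\{1,C\beta g\}\,d\nu.$$
*In particular, for every real $\beta$,*
$$\ln\Big(\frac1m\mathbb E\operatorname{tr}e^{\beta(\mathbf P-\Sigma)}\Big)\le C|\beta|\sqrt R+\Psi(C\beta).\tag{10}$$

Let us compare with the closest results on random matrices. Bandeira and van Handel [3] proved an estimate analogous to (8) for independent Gaussian entries, and Latała and Świątkowski [18] proposed a form with scalar moments for random signs. For summands of arbitrary rank, such an estimate is false [2]. The universality bounds of [5] give the leading term $\sqrt{K/n}$ only under polylogarithmic oversampling. Bourgain and Tzafriri [4] avoid the logarithm for random restrictions of matrices with uniformly small entries. To our knowledge, no criterion that is both necessary and sufficient was known for general $V_m$.

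The Laplace transform method [24] and the analysis of a single rank-one update, as in [22], are standard. The new step is to select a time at which the quantities $\langle\theta,e^{t(\mathbf A\pm\mathbf P)}\theta\rangle$ are extremal relative to an integrable profile. The effect of an update can then be controlled independently of $m$. We do not optimize constants, and our necessary and sufficient conditions match only for failure probabilities bounded by a negative power of $m$.

We prove Theorem 6 in §3. We deduce Theorems 2, 3 and 4 and Corollary 1 in §4. Error bounds for exact and noisy data are given in §5. Examples, including the proof of Theorem 5, occupy §6.

## 3 Proof of Theorem 6

We treat both signs together. All expectations below are finite, because $\|\mathbf P\|_2\le R\,\#S$. Define
$$\phi(s):=(1+s\sqrt R)^{-3/2},\qquad\psi:=\phi^{1/2},$$
and let $*$ denote convolution on $[0,\infty)$. One checks that
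$$\phi(s/2)\le3\phi(s),\qquad\int_0^\infty\phi=2R^{-1/2},\qquad s\phi(s)\le R^{-1/2},\qquad\int_0^s\psi\le4s\psi(s).$$
Splitting each convolution integral at its midpoint, we obtain
$$\phi*\phi\le12R^{-1/2}\phi,\qquad\phi*\psi\le12R^{-1/2}\psi,\qquad(\psi*\psi)(s)\le12s\phi(s).\tag{11}$$

**Step 1: choice of a time.** Let $(e_j)$ be an orthonormal eigenbasis of $\Sigma$, with eigenvalues $\sigma_j$. Define a measure $\pi$ on the unit sphere by
$$m\int F\,d\pi=\int F\Big(\frac a{|a|}\Big)|a|^2d\nu(a)+\sum_j(1-\sigma_j)F(e_j).$$
Then $m\int\theta\theta^Td\pi(\theta)=\mathbf I$, and so $\pi$ is a probability measure.

Let $\mathcal T$ consist of $\beta,\beta/2,\beta/4,\dots$, ending with the first term that is at most $R^{-1/2}$. For $\lambda\in\mathbb R$ and unit vectors $\theta$, put
$$\mathbf H:=\mathbf A\pm\mathbf P-\lambda\mathbf I,\qquad c_s(\theta):=\langle\theta,e^{s\mathbf H}\theta\rangle.$$
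For each $s>0$, the number $\mathbb E\int(c_s/\phi(s))^{\beta/s}d\pi$ is a positive multiple of $e^{-\beta\lambda}$. We can thus fix the deterministic number $\lambda$ so that
$$\max_{s\in\mathcal T}\ \mathbb E\int\Big(\frac{c_s}{\phi(s)}\Big)^{\beta/s}d\pi=1.\tag{12}$$
Taking $s=\beta$ shows that the left side of (9) is at most $\lambda$. It remains to bound $\lambda$.

Let $t\in\mathcal T$ attain the maximum. Put $q:=\beta/t\in\{1,2,4,\dots\}$ and $W:=c_t(\theta)$, so that
$$\mathbb E\int W^qd\pi=\phi(t)^q.\tag{13}$$
We apply Jensen's inequality for $x\ln x$ twice, first to the spectral measure of $e^{t\mathbf H}$ at $\theta$, and then to (13):
$$\mathbb E\int W^{q-1}\langle\theta,\mathbf He^{t\mathbf H}\theta\rangle\,d\pi\ge\frac1\beta\,\mathbb E\int W^q\ln W^q\,d\pi\ge\phi(t)^q\,\frac{\ln\phi(t)}t\ge-\frac32\sqrt R\,\phi(t)^q.$$

For an additional point $a$, put $\tilde{\mathbf H}:=\mathbf H\pm aa^T$ and
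$$\tilde W:=\langle\theta,e^{t\tilde{\mathbf H}}\theta\rangle,\qquad\xi:=\langle a,e^{t\mathbf H/2}\theta\rangle,\qquad\tilde\xi:=\langle a,e^{t\tilde{\mathbf H}/2}\theta\rangle.$$
Let also $y_s:=e^{s\mathbf H}\theta/|e^{s\mathbf H}\theta|$. The Mecke formula [16, Theorem 4.1] states that, for $F\ge0$,
$$\mathbb E\sum_{a\in S}F(a,S)=\mathbb E\int F(a,S+\delta_a)\,d\nu(a).$$
We apply it to the term $\mathbf P$ in $\langle e^{t\mathbf H/2}\theta,\mathbf He^{t\mathbf H/2}\theta\rangle$. Since $\int\xi^2d\nu=W\langle y_{t/2},\Sigma y_{t/2}\rangle$, we get
$$\Big(\lambda-\frac32\sqrt R\Big)\phi(t)^q\le\mathbb E\int W^q\langle y_{t/2},(\mathbf A\pm\Sigma)y_{t/2}\rangle\,d\pi\ \pm\ \mathbb E\iint\big(\tilde W^{q-1}\tilde\xi^2-W^{q-1}\xi^2\big)\,d\nu\,d\pi.\tag{14}$$

**Step 2: an envelope for all times.** Define the random variable
$$N(\theta):=\max\Big\{\Big(\frac{c_t(\theta)}{\phi(t)}\Big)^{1/t},\ \max_{s\in\mathcal T}\Big(\frac{c_s(\theta)}{2\phi(s)}\Big)^{1/s}\Big\}.$$
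By (12),
$$\mathbb E\int N^\beta d\pi\le1+\sum_{k\ge0}2^{-2^k}\le2.$$
The function $s\mapsto c_sN^{-s}$ is convex, equals $1$ at $s=0$, and is at most $2\phi(s)$ on $\mathcal T$. Between consecutive points of $\mathcal T$ it is therefore at most $2\phi(s/2)$. Below $\min\mathcal T$ it is at most $2$, and there $\phi\ge\frac13$. Hence
$$c_s(\theta)\le6\phi(s)N(\theta)^s,\qquad0\le s\le\beta.\tag{15}$$

For a pair $(\theta,a)$, put
$$N_*:=\max\{N(\theta),N(a/|a|)\},\qquad b_s:=N_*^{-s}\langle a,e^{s\mathbf H}\theta\rangle,\qquad z_s:=b_s^2/\phi(s).$$
By (15) and the Cauchy–Schwarz inequality for the positive matrix $e^{s\mathbf H}$,
$$|b_s|\le6\sqrt R\,\phi(s),\qquad0\le s\le\beta.\tag{16}$$
We claim that, for $0\le s\le\beta/2$,
$$z_s\le6\langle a,y_s\rangle^2\qquad\text{and}\qquad\mathbb E\iint N_*^\beta z_s\,d\nu\,d\pi\le24.\tag{17}$$
The first bound follows from $|e^{s\mathbf H}\theta|^2=c_{2s}(\theta)$ and (15). For the second, the definition of $\pi$ and the symmetry of $e^{s\mathbf H}$ give
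$$\begin{aligned}\iint N_*^\beta b_s^2\,d\nu\,d\pi&\le m\iint\big(N(\theta)^{\beta-2s}+N(\theta')^{\beta-2s}\big)\langle\theta',e^{s\mathbf H}\theta\rangle^2\,d\pi(\theta')\,d\pi(\theta)\\&=2\int N^{\beta-2s}c_{2s}\,d\pi\ \le\ 12\phi(s)\int N^\beta d\pi.\end{aligned}$$
Taking expectations proves the claim.

**Step 3: the effect of one additional point.** Keeping the same $N_*$, put
$$\tilde b_s:=N_*^{-s}\langle a,e^{s\tilde{\mathbf H}}\theta\rangle,\qquad h_s:=N_*^{-s}\langle a,e^{s\mathbf H}a\rangle.$$
By (15), $0\le h\le6R\phi$ on $[0,\beta]$. Duhamel's formula
$$e^{s\tilde{\mathbf H}}=e^{s\mathbf H}\pm\int_0^se^{(s-s')\mathbf H}aa^Te^{s'\tilde{\mathbf H}}ds'$$
yields the scalar identities
$$\tilde b=b\pm h*\tilde b,\qquad\tilde W-W=\pm N_*^t\,(b*\tilde b)(t).\tag{18}$$
By (11), the $k$-fold convolution of $h$ is at most $6R(72\sqrt R)^{k-1}\phi$. Assume that $144\sqrt{R_0}\le1$. Iterating the first identity then gives
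$$|\tilde b-b|\le12R\,\phi*|b|\quad\text{on }[0,\beta].\tag{19}$$
In particular $|\tilde b|\le12\sqrt R\,\phi$, by (16) and (11).

We now define, for $s>0$,
$$\bar z_s:=\frac{(\phi*(\psi z))(s)}{(\phi*\psi)(s)},\qquad Z_s:=\frac{z_s+\bar z_s}2,\qquad\bar Z:=\frac{(\psi*(\psi Z))(t)}{(\psi*\psi)(t)}.$$
Thus $Z_s$ is the average of $z$ against a deterministic probability measure on $[0,s]$, and $\bar Z$ is such an average on $[0,t]$. From (19), (11) and the Cauchy–Schwarz inequality,
$$|\tilde b_s-b_s|\le144\sqrt R\,\psi(s)\sqrt{\bar z_s},\qquad\text{and hence}\qquad|b_s|,\,|\tilde b_s|\le2\psi(s)\sqrt{Z_s}.$$
Put $D:=\phi(t)N_*^t$. The definition of $N$ gives $W\le D$. The last display with $s=t/2$ gives
$$\xi^2+\tilde\xi^2\le CDZ_{t/2},\qquad|\tilde\xi^2-\xi^2|\le C\sqrt R\,DZ_{t/2}.\tag{20}$$

Finally, we estimate $(b*\tilde b)(t)$ in two ways. The bounds by $\phi$ give $72R\,(\phi*\phi)(t)$. The bounds by $\psi$, together with $2\sqrt{Z_sZ_{t-s}}\le Z_s+Z_{t-s}$, give $4(\psi*\psi)(t)\bar Z$. By (18) and (11),
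$$|\tilde W-W|\le CD\min\{\sqrt R,\ t\bar Z\}.\tag{21}$$
We choose $R_0$ small enough that the right side is at most $D/4$.

**Step 4: conclusion.** The last integrand of (14), including its sign, is at most $W^{q-1}|\tilde\xi^2-\xi^2|+J_\pm$, where
$$J_+:=(\tilde W^{q-1}-W^{q-1})_+\,\tilde\xi^2,\qquad J_-:=(W^{q-1}-\tilde W^{q-1})_+\,\xi^2.$$
By (20), the first term is at most $C\sqrt R\,D^qZ_{t/2}$. By (17),
$$\mathbb E\iint D^qZ_{t/2}\,d\nu\,d\pi\le24\,\phi(t)^q.\tag{22}$$
If $q=1$ then $J_\pm=0$, and (9) follows from (13), (14) and (22). Assume now that $q\ge2$.

Where $W<D/4$, both $W$ and $\tilde W$ are at most $D/2$. The mean value theorem, (20) and (21) then give
$$J_\pm\le(q-1)(D/2)^{q-2}\cdot C\sqrt R\,D^2Z_{t/2}\le C\sqrt R\,D^qZ_{t/2}.$$
This contribution is again controlled by (22).

It remains to treat the region $W\ge D/4$. Since $t\le\beta/2$, the first bound of (17) is available on $[0,t]$. Averaging it, we obtain
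$$Z_{t/2}+\bar Z\le12g(a),\qquad g(a)=\langle a,\mathbf Ya\rangle,$$
where $\mathbf Y$ is an average of the matrices $y_sy_s^T$. This matrix is positive semidefinite and has trace one. It depends on $S$ and $\theta$, but *not on $a$*.

In this region, (20) and (21) give $|\tilde W/W-1|\le Ctg$ and $\tilde\xi^2\le CWg$. Also $\xi^2=Wf$ with $f(a)=\langle a,y_{t/2}\rangle^2$. Since $qt=\beta$,
$$J_+\le W^q\,Cg\,(e^{C\beta g}-1),\qquad J_-\le W^qf\min\{1,C\beta g\}.$$
The integrals of the right sides with respect to $\nu$ are $W^q\Gamma_\pm$, for the pair $(y_{t/2},\mathbf Y)$. We insert these bounds in (14), use (13), and divide by $\phi(t)^q$. This proves (9).

To obtain (10), take $\mathbf A=\mp\Sigma$. Note that $g$ is a convex combination of functions $\langle a,y\rangle^2$ with $|y|=1$, and that $\chi$ is convex with $\chi(0)=0$. For $x,x'\ge0$ we have
$$x(e^x-1)\le\chi(2x),\qquad x\min\{1,x'\}\le3\chi(-x)+3\chi(-x').$$
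The first follows by comparing power series, and the second from $3\chi(-x)\ge\min\{x,x^2\}$. Therefore $\beta\Gamma_+\le\Psi(2C\beta)$ and $\beta\Gamma_-\le6\Psi(-C\beta)\le\Psi(-6C\beta)$. $\square$

## 4 Proof of Theorems 2, 3 and 4

Put $a(x):=\sqrt{w(x)/n}\,(L_1(x),\dots,L_m(x))^T$ and $a_i:=a(x^i)$, so that $\mathbf G=\sum_{i\le n}a_ia_i^T$. Then $|a|^2=wk_m/n$, and $\langle a,y\rangle^2=wv^2/n$ when $v=\sum_jy_jL_j$. The image $\nu_0$ of $n\mu$ under $a$ satisfies $\int aa^Td\nu_0=\mathbf I$.

Extend the sample to an infinite independent sequence, and let $n'$ be an independent Poisson variable with mean $n$. Then $\mathbf G':=\sum_{i\le n'}a_ia_i^T$ is the Poisson sum with intensity $\nu_0$. The integer $n$ is a median of $n'$, and adding points can only increase eigenvalues. Hence, for all $x$,
$$\begin{aligned}\Pr\{\lambda_{\min}(\mathbf G)<x\}&\le2\Pr\{\lambda_{\min}(\mathbf G')<x\},\\\Pr\{\lambda_{\max}(\mathbf G)>x\}&\le2\Pr\{\lambda_{\max}(\mathbf G')>x\}.\end{aligned}\tag{23}$$

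**Proof of Theorem 2 (i).** We may assume that $R:=M/n\le R_0$, since otherwise (5) is trivial for large $C$. Let $\nu$ be the restriction of $\nu_0$ to $\{|a|^2\le R\}$, so that $\mathbf P\preceq\mathbf G'$. In the notation of Theorem 6,
$$f-f\min\{1,C\beta g\}\ge f\,\mathbf 1_{\{f\le T/n\}}-C\beta g\,T/n.$$
Let $v$ be the function with coefficient vector $y$. The set $A=\{wv^2>T\}$ has $\mu(A)\le1/T$, so the first term on the right has integral at least $\Delta(M,T)$. Also $\int g\,d\nu\le1$. Thus (9), with $\mathbf A=0$ and the lower sign, gives
$$\mathbb E\,e^{-\beta\lambda_{\min}(\mathbf P)}\le m\exp\Big(\beta\big(C\sqrt R+C\beta T/n-\Delta(M,T)\big)\Big).$$
Take $\beta=\sqrt{n\ln(2m/\varepsilon)/T}$, and apply Markov's inequality and (23). $\square$

**Proof of Theorem 2 (ii).** We may assume that $M\ge n$ and $\varepsilon':=\varepsilon e^{2n/T}<1$. Fix $v$ and $A$ as in (4), and let $\theta$ be the coefficient vector of $v$.

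With probability at least $e^{-2n/T}$, no point falls in $A$. Let $\mathbb E'$ denote expectation conditional on this event. Conditionally, the points are independent and identically distributed, $\mathbb E'\mathbf G\preceq2\mathbf I$, and $\lambda_{\min}(\mathbf G)\ge\lambda$ with probability at least $1-\varepsilon'$.

Write $\mathbf G=\mathbf G_0+\mathbf G_1$, where $\mathbf G_0$ collects the points in $X_M$. We show that a small change of $\theta$ almost cancels the contribution of $\mathbf G_1$. Put
$$y:=(\mathbf I+\mathbf G_1)^{-1}\theta,\qquad E:=\langle y,\mathbf G_1y\rangle+|y-\theta|^2=\langle\theta,\mathbf G_1y\rangle=1-\langle\theta,y\rangle.$$
Let $\mathbf Q$ be the matrix $(\mathbf I+\mathbf G_1)^{-1}$ computed from the first $n-1$ points, and let $a=a_n$. By exchangeability and the Sherman–Morrison formula,
$$\mathbb E'E=n\,\mathbb E'\Big[\mathbf 1_{\{|a|^2>M/n\}}\frac{\langle\theta,a\rangle\langle a,\mathbf Q\theta\rangle}{1+\langle a,\mathbf Qa\rangle}\Big].$$
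We have
$$(1+\langle a,\mathbf Qa\rangle)^{-2}\le\langle a,\mathbf Qa\rangle^{-1}\le|a|^{-4}\langle a,\mathbf Q^{-1}a\rangle,$$
and the mean of the last expression, given $a$, is at most $3|a|^{-2}$. The Cauchy–Schwarz inequality now gives $\mathbb E'E\le\sqrt{12n/M}$.

If $x^n\in X_M$, then $y=\mathbf Q\theta$. In all cases $|\mathbf Q\theta-\theta|^2\le1-\langle\theta,\mathbf Q\theta\rangle\le E$. By exchangeability again,
$$\mathbb E'|\mathbf G_0^{1/2}(y-\theta)|^2\le n\,\mathbb E'\langle a,\mathbf Q\theta-\theta\rangle^2\le2\,\mathbb E'E.$$
On the event $\lambda_{\min}(\mathbf G)\ge\lambda$,
$$\sqrt\lambda\le|\mathbf G^{1/2}y|+|y-\theta|\le|\mathbf G_0^{1/2}\theta|+|\mathbf G_0^{1/2}(y-\theta)|+2\sqrt E.$$
Taking $L^2$ norms for the conditional law, we obtain
$$\sqrt{\lambda(1-\varepsilon')}\le\Big(\Big(1+\frac2T\Big)\int_{X_M\setminus A}v^2d\rho\Big)^{1/2}+8\Big(\frac nM\Big)^{1/4}.$$
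Squaring and taking the infimum over $v$ and $A$ gives (6). $\square$

**Proof of Corollary 1.** For (i), apply (5) with $M=K$ and $T=2T_\delta(\mu)$, for which $\Delta(M,T)\ge\delta$.

For (ii), invertibility of $\mathbf G$ requires $n\ge m$. Since $\ln\frac1\varepsilon\le m$, this settles the case $T_\delta(\mu)\le2$. Otherwise, let $A$ be essential for a function $v$, with $\mu(A)\le\frac12$. With probability at least $e^{-2n\mu(A)}$ no point falls in $A$. Given this event, the mean of $\|v\|_n^2$ is less than $2\delta$. Markov's inequality and (1) yield $\varepsilon\ge\frac12e^{-2n\mu(A)}$. As $\varepsilon\le\frac14$, it follows that $n\ge\frac14T_\delta(\mu)\ln\frac1\varepsilon$.

Item (iii) follows from $\mu\ge\mu_m/2$ and $\mu\ge\mu'/2$. $\square$

**Proof of Theorem 3.** Take $\nu=\nu_0$, $R=K/n$ and $\delta:=\omega_p+\sqrt R$. We use the following consequence of Latała's moment formula [17, Theorem 2]. There is an absolute constant $C_1\ge1$ such that, for independent symmetric variables $\zeta_i$ and $p\ge2$,
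$$\sum_i\ln\mathbb E|1+\zeta_i/t|^p\le p\qquad\text{whenever}\qquad t>C_1\Big(\mathbb E\Big|\sum_i\zeta_i\Big|^p\Big)^{1/p}.$$
Fix a unit vector $y$. Let $f_i=\langle a_i,y\rangle^2$ and $\zeta_i=f_i-f_i'$, where the $f_i'$ are independent copies. We may take $t=2C_1\delta$, and then $|\zeta_i|\le R\le t$.

For $|x|\le1$ one has $\frac12((1+x)^p+(1-x)^p)\ge\cosh(px/4)$, as is seen by comparing second derivatives. With $s:=p/(4t)$, Jensen's inequality gives
$$\mathbb E\,e^{s(f_1-1/n)}\le\mathbb E\cosh(s\zeta_1)\le e^{p/n}.$$
Since $p\le K\le n/C$ and $\delta\ge\sqrt{p/n}$, we have $s+p\le\sqrt{pn}\le n$. Consequently
$$\Psi(-s)\le\Psi(s)\le n\big(e^{(s+p)/n}-1\big)-s\le p+\frac{(s+p)^2}n\le2p.$$
By (10) with $\beta=\pm s/C$, and by (23),
$$\Pr\{\|\mathbf G-\mathbf I\|_2>x\}\le4\exp(Cp-cpx/\delta).$$
Integrating this tail proves (8).

Conversely, $\|\mathbf G-\mathbf I\|_2\ge|\|v\|_n^2-1|$ whenever $\|v\|=1$. For $\mu=\mu_m$ we have $|a|^2=m/n$, and so $\mathbb E(\mathbf G-\mathbf I)^2=\frac{m-1}n\mathbf I$. The left side of (8) is therefore at least $\max\{\omega_p,\sqrt{(m-1)/n}\}$. $\square$

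**Proof of Theorem 4.** In the setting of Theorem 6, suppose that $\int\langle a,y\rangle^4d\nu\le b$ for all unit vectors $y$. Then $\Psi(-\beta)\le b\beta^2/2$ for $\beta>0$. By (10) and Markov's inequality, with probability at least $1-\varepsilon/4$,
$$\mathbf P\succeq\Sigma-C\Big(\sqrt R+\sqrt{b\ln(2m/\varepsilon)}\Big)\mathbf I.\tag{24}$$
For $\nu_0$ we can take $R=K/n$ and $b=B/n$. Together with (23) this proves (i), which is trivial when $K/n>R_0$.

For (ii), keep $b=B/n$. Split $\mathbf G'=\mathbf P_1+\mathbf P_2$ into independent Poisson sums with intensities $(1-\eta/2)\nu_0$ and $(\eta/2)\nu_0$. We use the first as a preconditioner for the second. Put
$$z:=c_0\eta^2,\qquad\mathbf Q:=(\mathbf P_1+z\mathbf I)^{-1},$$
where $c_0$ is a small absolute constant. The constant in the hypothesis on $B$ is chosen small compared with $c_0$.

Fix a unit vector $\theta$ and let $F=\langle\theta,\mathbf Q\theta\rangle$. Adding a point $a$ changes $F$ by an amount $D_aF\in[-\langle a,\mathbf Q\theta\rangle^2,0]$, so that $\int(D_aF)^2d\nu_0\le b/z^4$. For bounded $F$ with $D_aF\le0$ and $s\ge0$, Wu's modified logarithmic Sobolev inequality [25] gives
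$$\operatorname{Ent}(e^{sF})\le\frac{s^2}2\,\mathbb E\Big[e^{sF}\int(D_aF)^2d\nu_0\Big].$$
Herbst's argument then yields $\mathbb E\,e^{s(F-\mathbb EF)}\le e^{s^2b/(2z^4)}$. In particular,
$$\operatorname{Var}F\le b/z^4,\qquad\Pr\{F>\mathbb EF+1\}\le e^{-z^4/(2b)}\le\frac\varepsilon{16m}.\tag{25}$$

Now let $\theta$ be a unit eigenvector of $\mathbb E\mathbf Q$ for its largest eigenvalue $\kappa$. By the Mecke and Sherman–Morrison formulas,
$$1\ge\mathbb E\langle\theta,\mathbf P_1\mathbf Q\theta\rangle=\Big(1-\frac\eta2\Big)\,\mathbb E\int\frac{\langle\theta,a\rangle\langle a,\mathbf Q\theta\rangle}{1+\langle a,\mathbf Qa\rangle}\,d\nu_0.$$
Replace $\langle a,\mathbf Qa\rangle$ by its mean, which is at most $(1-\eta)\kappa$. By (25) and the Cauchy–Schwarz inequality, this changes the right side by at most $\sqrt b/z^3\le\eta/4$. Since $\mathbb E\mathbf Q\theta=\kappa\theta$, we get
$$\Big(1-\frac\eta2\Big)\frac\kappa{1+(1-\eta)\kappa}\le1+\frac\eta4,$$
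and hence $\kappa\le5/\eta$.

Let $\mathcal B:=\{a:\langle a,\mathbf Qa\rangle>6/\eta\}$. By (25), $\mathbb E\int_{\mathcal B}|a|^2d\nu_0\le\varepsilon/16$. Thus $\int_{\mathcal B}|a|^2d\nu_0\le\frac14$ with probability at least $1-\varepsilon/4$.

Condition on such a $\mathbf P_1$. Discard the points of the second process that lie in $\mathcal B$, and replace each remaining point $a$ by $\sqrt{2z/\eta}\,\mathbf Q^{1/2}a$. The resulting Poisson sum $\mathbf P$ has $R=12c_0$, fourth moments at most $2b/\eta$, and a mean satisfying $\frac34z\mathbf Q\preceq\Sigma\preceq z\mathbf Q\preceq\mathbf I$. By (24), $\mathbf P\succeq\Sigma-\frac14\mathbf I$ with probability at least $1-\varepsilon/4$. Since $2z/\eta\le1$, on this event
$$\mathbf Q^{1/2}\mathbf G'\mathbf Q^{1/2}\succeq\mathbf I-z\mathbf Q+\mathbf P\succeq\tfrac12\mathbf I.$$
Therefore $\mathbf G'\succeq\frac12\mathbf Q^{-1}\succeq\frac z2\mathbf I$ with probability at least $1-\varepsilon/2$, and (23) concludes the proof. $\square$

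## 5 Error estimates and the noisy case

The passage from stability to accuracy is that of [7, 8]. We include it for completeness. Let $y^i=u(x^i)+\eta^i$, where the pairs $(x^i,\eta^i)$ are independent and identically distributed, with $\mathbb E(\eta^i|x^i)=0$ and $\mathbb E(|\eta^i|^2|x^i)\le\sigma^2$. Exact data correspond to $\sigma=0$. Given $\lambda>0$, put $u_C:=u_W$ if $\lambda_{\min}(\mathbf G)\ge\lambda$, and $u_C:=0$ otherwise.

**Proposition 1.** *If $\Pr\{\lambda_{\min}(\mathbf G)<\lambda\}\le\varepsilon$, then every $u\in L^2(X,d\rho)$ satisfies*
$$\mathbb E\|u-u_C\|^2\le e_m(u)^2+\frac K{\lambda^2n}\big(e_m(u)^2+\sigma^2\big)+\varepsilon\|u\|^2.$$

**Proof.** Let $g$ be the component of $u$ orthogonal to $V_m$, and let $\mathbf b$ have entries $\frac1n\sum_iw(x^i)(g(x^i)+\eta^i)L_j(x^i)$. If $\lambda_{\min}(\mathbf G)\ge\lambda$, the normal equations give
$$\|u-u_C\|^2=\|g\|^2+|\mathbf G^{-1}\mathbf b|^2\le\|g\|^2+\lambda^{-2}|\mathbf b|^2.$$
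The summands of $\mathbf b$ are independent and centered, so $\mathbb E|\mathbf b|^2\le\frac1n\int_Xwk_m(g^2+\sigma^2)\,d\rho$. On the complementary event the error is $\|u\|$. $\square$

With $\mu=\mu_m$, or with the mixture of Corollary 1, the sample sizes of §2 therefore give near-best approximation in expectation, with a noise term of order $m\sigma^2/n$.

## 6 Examples

### 6.1 Downward closed polynomial spaces

We prove Theorem 5. Let $P_0=1,P_1,\dots$ be the orthonormal polynomials of $\rho_1$. We first establish a univariate inequality and then tensorize it, in the spirit of the additive energy estimates of Kane and Tao [13].

**Lemma 1.** *There is $\gamma=\gamma(\rho_1,\ell)\in[\frac12,1)$ such that, for all $1=\kappa_0\ge\kappa_1\ge\dots\ge\kappa_\ell\ge0$ and $b\in\mathbb R^{\ell+1}$,*
$$J:=\int\frac{\big(\sum_jb_j\kappa_j^{\gamma/4}P_j\big)^4}{\big(\sum_j\kappa_jP_j^2\big)^\gamma}\,d\rho_1\le|b|^4.$$

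**Proof.** Let $|b|=1$ and $\frac12\le\gamma\le1$. The denominator is at least $1$. Write the numerator as $(b_0+h)^4$. The function $h$ has mean zero, and
$$\|h\|_{L^4}^2\le C(\rho_1,\ell)\,\kappa_1^{1/4}(1-b_0^2).$$
Expanding the fourth power gives $J\le(b_0^2+4\|h\|_{L^4}^2)^2$. Hence $J\le1$ whenever $\kappa_1\le\kappa_*$, for some $\kappa_*=\kappa_*(\rho_1,\ell)>0$.

The parameters $(\gamma,\kappa,b)$ with $\kappa_1\ge\kappa_*$ form a compact set on which $J$ is continuous. It is therefore enough to prove that $J<1$ on this set when $\gamma=1$.

For fixed $x$, let $F(\zeta):=\sum_{\kappa_j>0}b_j\kappa_j^{\zeta/2}P_j(x)$. This function is bounded and analytic on the strip $0\le\operatorname{Re}\zeta\le1$. Let $d\tau(s)=ds/\cosh(\pi s)$, which is a probability measure on $\mathbb R$. Subharmonicity of $\ln|F|$ and Jensen's inequality give
$$|F(\tfrac12)|^4\le\int|F(is)|^2d\tau(s)\int|F(1+is)|^2d\tau(s).$$
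By orthonormality, the first factor has $\rho_1$-integral at most $1$. The second is at most
$$\Big(\sum_j|b_j|\kappa_j^{1/2}|P_j(x)|\Big)^2\le\sum_j\kappa_jP_j(x)^2.$$
Equality here requires $b_0\ne0$ and $\kappa_1^{1/2}|P_1(x)|=|b_1/b_0|$, which holds for at most two points $x$. Since $\rho_1$ has no atoms, $J<1$. $\square$

**Proof of Theorem 5.** Write $k$ for $k_m$. Put $c_1:=\int P_1^2(1+P_1^2)^{-1}d\rho_1\in(0,1)$ and $\vartheta:=c_1/\ell$. We show by induction on $d$ that, for $v\in V_m$,
$$\int v^4k^{-\gamma}d\rho\le\|v\|^4\qquad\text{and}\qquad\int k^{-1}d\rho\le m^{-\vartheta}.\tag{26}$$
Both are trivial for $d=0$.

For $d\ge1$, write $x=(x_1,x')$. Let $\Lambda_0\supset\Lambda_1\supset\cdots$ be the sections of $\Lambda$ obtained by fixing the first index, and let $m_j=\#\Lambda_j$. These sets are downward closed. We have
$$v=\sum_jP_j(x_1)v_j(x'),\qquad k=\sum_jP_j(x_1)^2k^{(j)}(x'),$$
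where $v_j$ and $k^{(j)}$ are associated with $\Lambda_j$. Empty sections are omitted from all sums.

Lemma 1 with $\kappa_j=k^{(j)}/k^{(0)}$ gives
$$\int v^4k^{-\gamma}d\rho_1(x_1)\le\Big(\sum_jv_j^2\,(k^{(j)})^{-\gamma/2}\Big)^2.$$
We integrate in $x'$ and use the triangle inequality in $L^2$ together with the induction hypothesis. The result is at most $(\sum_j\|v_j\|^2)^2=\|v\|^4$.

For the second bound, put $s=m_1/m_0\in[0,1]$. The harmonic mean is superadditive. By the induction hypothesis, the harmonic mean of $k$ in $x'$ is therefore at least $m_0^\vartheta+P_1^2m_1^\vartheta\ge m_0^\vartheta(1+sP_1^2)$. Since $m\le m_0(1+\ell s)$,
$$\int k^{-1}d\rho\le m_0^{-\vartheta}(1-c_1s)\le m_0^{-\vartheta}(1+\ell s)^{-\vartheta}\le m^{-\vartheta}.$$
This proves (26).

Now let $\|v\|=1$, so that $v^2\le k$. Splitting the integral according to whether $k>t$, we get
$$\int\frac{v^4}k\,d\rho\le t^{\gamma-1}+t^2m^{-\vartheta}.$$
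Since $w=m/k$, the choice $t=m^{\vartheta/3}$ gives $B\le2m^{1-\alpha}$ with $\alpha=\vartheta(1-\gamma)/3$.

Item (i) now follows from Theorem 4 (ii). For item (ii), let $R=m/n$, $p=\ln(4m^{r+1})$ and $\beta=p/\sqrt R$. From $\chi(x)\le x^2e^{|x|}$,
$$\Psi(\pm C\beta)\le C^2\beta^2\,\frac Bn\,e^{C\beta R}\le2C^2p^2m^{-\alpha}e^{Cp\sqrt R}.$$
If $C(r+1)\sqrt R\le\alpha/2$ and $m$ is large, this is at most $p$. We conclude by (10), Markov's inequality and (23). $\square$

### 6.2 Trigonometric polynomials

Let $\rho$ be the uniform measure on the $d$-dimensional torus. Let $V_m$ be the space of real trigonometric polynomials with frequencies in an arbitrary symmetric set $\Lambda\subset\{-\ell,\dots,\ell\}^d$, where $\ell\ge1$. Then $m=\#\Lambda$ and $\mu_m=\rho$. Put $N:=2\ell+1$ and $d_*:=\ln m/\ln N$.

Shao [21] proved that, for any $d$ and any $A\subset\{0,\dots,N-1\}^d$, the equation $a_1+a_2=a_3+a_4$ has at most $(\#A)^t$ solutions in $A$, where $t=3-c/\ln N$. We may assume that $t\ge\frac52$. Equivalently, the sum of the characters indexed by $A$ has $L^4$ norm at most $(\#A)^{t/4}$.

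Let $\|v\|=1$, let $b_1\ge\dots\ge b_m$ be the moduli of its Fourier coefficients, and set $b_{m+1}=0$. Replacing coefficients by their moduli does not decrease the $L^4$ norm. Hence
$$\|v\|_{L^4}\le\sum_j(b_j-b_{j+1})j^{t/4}\le\sum_jb_jj^{t/4-1}\le2m^{(t-2)/4}.$$
Thus $B\le16me^{-cd_*}$. By Theorem 4 (i), $\lambda_{\min}(\mathbf G)\ge\frac12$ with probability at least $1-\varepsilon$ as soon as
$$n\ge Cm\big(1+e^{-cd_*}\ln(2m/\varepsilon)\big).\tag{27}$$

This form is sharp for the full cube, where $d_*=d$. Indeed, let $v(x)=\prod_jD(x_j)$ with $D(x)=\sin(\pi Nx)/(\sqrt N\sin\pi x)$. The bound $D^2/N\le\min\{1,(2Nx)^{-2}\}$ on $[-\frac12,\frac12]$ gives $\int D^2\ln(N/D^2)\le C$. Therefore $\int v^2\ln(m/v^2)\,d\rho\le Cd$, with a nonnegative integrand. By Markov's inequality the set $\{v^2\ge me^{-2Cd/\delta}\}$ is essential, and its measure is at most $e^{2Cd/\delta}/m$. Hence $T_\delta(\rho)\ge me^{-2Cd/\delta}$.

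Comparing (27) with Corollary 1 (ii), we see that the logarithm disappears for these spaces when $d$ reaches the order $\ln\ln m$.

### 6.3 A space for which $\mu_m$ is not optimal

Let $X$ consist of two parts, each of $\rho$-measure $\frac12$. On the first, take the piecewise constant functions on $m'=\lceil\sqrt m\,\rceil$ cells of equal measure. On the second, take the span of $m-m'$ independent random signs. Let $V_m$ be the direct sum of these two spaces.

Each cell is essential and has $\mu_m$-measure $1/m$. By Corollary 1 (ii), sampling from $\mu_m$ requires $n\ge cm\ln m$ when $\varepsilon=1/(2m)$.

For $\mu=\rho$ we have $K\le2m$. Also $B\le2m'+6$, because the fourth moment of a normalized linear combination of random signs is at most $3$. By Theorem 4 (i), $n=Cm$ points suffice. The measure that minimizes $K$ therefore need not minimize the number of samples.

## References

[1] R. Adamczak, A. Litvak, A. Pajor and N. Tomczak-Jaegermann, Quantitative estimates of the convergence of the empirical covariance matrix in log-concave ensembles, *J. Amer. Math. Soc.* 23 (2010).

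[2] A. Bandeira, M. Boedihardjo and R. van Handel, Matrix concentration inequalities and free probability, *Invent. Math.* 234 (2023).

[3] A. Bandeira and R. van Handel, Sharp nonasymptotic bounds on the norm of random matrices with independent entries, *Ann. Probab.* 44 (2016).

[4] J. Bourgain and L. Tzafriri, On a problem of Kadison and Singer, *J. Reine Angew. Math.* 420 (1991).

[5] T. Brailovskaya and R. van Handel, Universality and sharp matrix concentration inequalities, *Geom. Funct. Anal.* 34 (2024).

[6] A. Chkifa, M. Dolbeault, D. Krieg and M. Ullrich, Constructive discretization and approximation in reproducing kernel Hilbert spaces, arXiv:2602.18719.

[7] A. Cohen, M. Davenport and D. Leviatan, On the stability and accuracy of least squares approximations, *Found. Comput. Math.* 13 (2013).

[8] A. Cohen and G. Migliorati, Optimal weighted least-squares methods, *SMAI J. Comput. Math.* 3 (2017).

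[9] F. Dai and E. Kosov, Empirical approximation of $L_p$ norms for $p\in(0,2)$, arXiv:2611.05930.

[10] M. Dolbeault and A. Chkifa, Randomized least-squares with minimal oversampling and interpolation in general spaces, *SIAM J. Numer. Anal.* 62 (2024).

[11] M. Dolbeault and A. Cohen, Optimal pointwise sampling for $L^2$ approximation, *J. Complexity* 68 (2022).

[12] J. Hampton and A. Doostan, Coherence motivated sampling and convergence analysis of least squares polynomial chaos regression, *Comput. Methods Appl. Mech. Engrg.* 290 (2015).

[13] D. Kane and T. Tao, A bound on partitioning clusters, *Electron. J. Combin.* 24 (2017).

[14] V. Koltchinskii and S. Mendelson, Bounding the smallest singular value of a random matrix without concentration, *Int. Math. Res. Not.* (2015).

[15] D. Krieg and M. Ullrich, Approximation of functions: optimal sampling and complexity, arXiv:2602.02066.

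[16] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[17] R. Latała, Estimation of moments of sums of independent real random variables, *Ann. Probab.* 25 (1997).

[18] R. Latała and W. Świątkowski, Norms of randomized circulant matrices, *Electron. J. Probab.* 27 (2022).

[19] R. I. Oliveira, The lower tail of random quadratic forms with applications to ordinary least squares, *Probab. Theory Related Fields* 166 (2016).

[20] M. Rudelson, Random vectors in the isotropic position, *J. Funct. Anal.* 164 (1999).

[21] X. Shao, Additive energies of subsets of discrete cubes, *Proc. Roy. Soc. Edinburgh Sect. A* (2024).

[22] N. Srivastava and R. Vershynin, Covariance estimation for distributions with $2+\varepsilon$ moments, *Ann. Probab.* 41 (2013).

[23] K. Tikhomirov, Sample covariance matrices of heavy-tailed distributions, *Int. Math. Res. Not.* (2018).

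[24] J. Tropp, User-friendly tail bounds for sums of random matrices, *Found. Comput. Math.* 12 (2012).

[25] L. Wu, A new modified logarithmic Sobolev inequality for Poisson point processes and several applications, *Probab. Theory Related Fields* 118 (2000).
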